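\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
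\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cha}{char}

\title[Crepant resolutions in positive and mixed characteristic]{Crepant resolutions by Artin stacks in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Satriano and Usatine proved that a $\Q$-Gorenstein variety in characteristic zero is log-terminal exactly when it has a crepant resolution by a smooth Artin stack. We determine when such resolutions exist over an arbitrary field or excellent Dedekind domain, with adequate moduli spaces in the role of good ones. A normal $\Q$-Gorenstein variety has a crepant resolution by a regular Artin stack if and only if it is log-terminal at its points of characteristic zero. In positive characteristic there is therefore no condition at all. Over any perfect field, log-terminal singularities are characterized instead by the existence of crepant resolutions to which prescribed divisorial valuations lift as twisted discs. We also show that good moduli spaces do not suffice in any positive characteristic. Resolution of singularities is not assumed.
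\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Y$ be a normal variety whose canonical divisor is $\Q$-Cartier. The smooth models of $Y$ best suited to the study of volume forms are the crepant ones, and one would like to know when they exist. For models that are schemes, no general answer is known. For Artin stacks in characteristic zero, Satriano and Usatine gave a complete one.

\begin{theorem}[{\cite[Theorem 1.4]{SU24}}]\label{thm:SU}
Let $Y$ be a $\Q$-Gorenstein variety over an algebraically closed field of characteristic $0$. Then $Y$ has a crepant resolution by a smooth Artin stack if and only if $Y$ is log-terminal.
\end{theorem}

The resolution is constructed in \cite{SU23}, starting from Hironaka's theorem, and the converse is proved in \cite{SU24} by motivic integration. The latter paper also computes the stringy Hodge numbers of $Y$ from such a resolution, and this has since led to a cohomological interpretation of those numbers \cite{HSU26}.

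Much less is known in other characteristics. Satriano and Usatine have recently extended their integration theory to arbitrary fields, and they compute the stringy invariants of a variety that is given together with a crepant resolution by a tame stack \cite[Theorem D]{SU26}. When wild stabilizers are allowed, a crepant resolution no longer forces $Y$ to be log-terminal: Yasuda found linear quotients $V/(\Z/p)$ that are not even log canonical, although $[V/(\Z/p)]$ is a small resolution of them \cite{Yas19}. See \cite{PRY26} for quotients by $\alpha_p$. In all of these works the stack is available from the outset. We know of no general existence theorem for crepant resolutions outside characteristic zero.

In this paper we remove the hypothesis on the ground field from Theorem~\ref{thm:SU}. We find that the only obstructions to a crepant resolution come from points of characteristic zero.

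\subsection{Statement of main results}

Let $\Lambda$ be a field or an excellent Dedekind domain, let $k$ be its fraction field, and put $S=\Spec\Lambda$. A \emph{variety} is an integral scheme that is flat and of finite type over $S$. It need not be separated. A \emph{pair} $(Y,\Delta)$ consists of a normal variety $Y$ and a $\Q$-divisor $\Delta$, not necessarily effective, such that $K_Y+\Delta$ is $\Q$-Cartier. We write $\ld(E)$ for the log discrepancy of a divisor $E$ over $Y$ with respect to $(Y,\Delta)$. The pair is \emph{log-terminal} if $\ld(E)>0$ for all $E$. It is \emph{log-terminal in characteristic zero} if $\ld(E)>0$ for all $E$ whose function field has characteristic $0$.

A regular Artin stack $\cX$ of finite type over $S$ has a canonical bundle $\omega_\cX=\det L_{\cX/S}$. Suppose that $\cX$ is irreducible and $\pi\colon\cX\to Y$ is generically \'etale. For a nonzero rational section $\theta$ of $\omega_Y$, the $\Q$-divisor
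\[
K_{\cX/(Y,\Delta)}=\Div_\cX(\theta)-\pi^*(\Div_Y(\theta)+\Delta)
\]
does not depend on $\theta$. For $\Delta=0$ we write $K_{\cX/Y}$, and for birational $\pi$ this is the relative canonical divisor of \cite[Definition 1.6]{SU23}.

\begin{definition}\label{def:resolution}
Let $\cX$ be an irreducible regular Artin stack of finite type over $S$. A morphism $\pi\colon\cX\to Y$ is \emph{strongly birational} if it is an isomorphism over a dense open subset of $Y$. It is a \emph{resolution} if in addition it factors as $\cX\to X\to Y$, where $\cX\to X$ is an adequate moduli space and $X\to Y$ is proper. A resolution is \emph{crepant} for $(Y,\Delta)$ if $K_{\cX/(Y,\Delta)}=0$.
\end{definition}

Adequate moduli spaces \cite{Alp14} are the notion modeled on quotients by reductive groups in arbitrary characteristic. In characteristic zero they are the same as good moduli spaces, so there Definition~\ref{def:resolution} agrees with the definition in \cite{SU24}. Over a perfect field, regular stacks of finite type are smooth.

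\begin{theorem}\label{thm:main}
For a pair $(Y,\Delta)$ over a field or an excellent Dedekind domain, the following conditions are equivalent.
\begin{enumerate}
\item $(Y,\Delta)$ has a crepant resolution.
\item There is a universally closed, strongly birational morphism $\cX\to Y$ from an irreducible regular Artin stack of finite type with $K_{\cX/(Y,\Delta)}\geq0$.
\item $(Y,\Delta)$ is log-terminal in characteristic zero.
\end{enumerate}
When they hold, the resolution in {\rm(1)} can be chosen with affine diagonal and with a normal scheme as its moduli space. This scheme can be taken projective if $Y$ is projective.
\end{theorem}

Theorem~\ref{thm:SU} is a special case. Even in characteristic zero, the implication (2)$\Rightarrow$(3) strengthens \cite[Theorem 12.11]{SU24}, since $\cX$ is not required to have a moduli space. Elsewhere the theorem has the following consequences.

\begin{corollary}\label{cor:main}
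\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Over a perfect field of characteristic $p>0$, every normal $\Q$-Gorenstein variety has a crepant resolution by a smooth Artin stack.
\item Over such a field, every variety has a resolution by a smooth Artin stack with trivial canonical bundle.
\item A normal $\Q$-Gorenstein variety $Y$ over $\Z$ has a crepant resolution by a regular Artin stack if and only if $Y_\Q$ is log-terminal.
\end{enumerate}
\end{corollary}

Thus in characteristic $p$, the existence of a crepant resolution says nothing about the singularities. They are detected instead by the twisted discs that the resolution contains.

\begin{definition}
Let $E$ be a divisor over $Y$ with local ring $\cO_E$. A resolution $\cX\to Y$ is \emph{tame along $E$} if for some $\ell\geq1$ there is a representable $Y$-morphism to $\cX$ from the $\ell$th root stack of $\Spec\cO_E$ along its closed point.
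\end{definition}

\begin{theorem}\label{thm:tame}
Let $(Y,\Delta)$ be a pair over a perfect field of any characteristic. Then $(Y,\Delta)$ is log-terminal if and only if, for every finite set of divisors over $Y$, it has a crepant resolution that is tame along each of them.
\end{theorem}

Our last result shows that adequate moduli spaces cannot be replaced by good ones in positive characteristic, even for an ordinary double point.

\begin{theorem}\label{thm:good}
Let $k$ be algebraically closed of characteristic $p>0$. Call a resolution \emph{good} if it has affine diagonal and its moduli space is a good moduli space.
\begin{enumerate}[label=(\alph*)]
\item A normal $\Q$-Gorenstein variety over $k$ with a good crepant resolution is log-terminal.
\item For $n\geq4$, the affine cone over a smooth quadric in $\bP^n_k$ is Gorenstein and terminal, but has no good crepant resolution.
\end{enumerate}
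\end{theorem}

\subsection{What remains to be done}

The resolutions of \cite[Theorem 1.1]{SU23} are isomorphisms over the whole smooth locus. Theorem~\ref{thm:SU} does not ask for this, and our construction does not provide it.

We also do not extend the formula for stringy Hodge numbers in \cite[Theorem 1.6]{SU24}. It cannot hold for all the resolutions of Corollary~\ref{cor:main}(a), because these exist for the cone over an elliptic curve, whose Gorenstein integral diverges. For log-terminal $Y$, one would first want a single crepant resolution that is tame along all divisors at once. We obtain one only when $Y$ has a log resolution; see Remark~\ref{rem:logres}.

\subsection{Methods and wild stabilizers}

The construction of \cite{SU23} removes discrepancies greater than $-1$ along a normal crossings divisor. We check in Section~\ref{sec:lower} that it works over any base. There are two obstacles to applying it: we have no log resolution, and the discrepancies may be very negative.

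In place of a log resolution we use de Jong's Galois alterations \cite{dJ96,dJ97}. We need the entire branch locus to lie in the normal crossings divisor, so in Section~\ref{sec:alt} we go through his induction while keeping track of it.

We then use wild stabilizers to make the discrepancies large. For example, let $t=u^p$ and let $\eta\in\alpha_p$ act on the $u$-line by $u\mapsto u+t^N\eta$. The quotient stack is smooth and birational to the $t$-line, and its relative canonical divisor is $(p-1)N\Div(t)$. Section~\ref{sec:charp} carries this out for the infinitesimal equivalence relation defined by the inseparable part of an alteration. The operation is a version for groupoids of clearing the denominators of a vector field, or of the N\'eron blow-ups of \cite{WW80}. In mixed characteristic the same effect comes from the different of a cyclotomic extension (Section~\ref{sec:mixed}). The idea that ramified covers make differential forms divisible by $p$ is familiar from $p$-adic Hodge theory; see for instance \cite{Bei12}.

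\begin{notation}
Stacks are quasi-separated and of finite type over $S$, or are localizations of such stacks. We write $K(Y)$ for the function field of a variety $Y$. Effective Cartier divisors $\cD_1,\dots,\cD_m$ on a regular stack form an \emph{snc family} if, at each point of a smooth chart, the equations of those passing through the point are part of a regular system of parameters. If a finite group $G$ acts on a regular scheme, a closed subset is a \emph{$G$-snc divisor} if it is the union of an snc family of $G$-stable divisors.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

Let $g\colon\cX'\to\cX$ be a morphism of irreducible regular stacks. Morphisms of finite type between regular schemes are local complete intersections, so $L_g$ is perfect. With $\omega_g=\det L_g$ we have $\omega_{\cX'}\cong g^*\omega_\cX\otimes\omega_g$. If $g$ is generically \'etale, then $\omega_g$ has a canonical rational section, whose divisor we denote by $K_{\cX'/\cX}$. For $\cX$ generically \'etale over a pair $(Y,\Delta)$, this gives
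\begin{equation}\label{eq:chain}
K_{\cX'/(Y,\Delta)}=K_{\cX'/\cX}+g^*K_{\cX/(Y,\Delta)}.
\end{equation}
On a normal variety, we define relative canonical divisors on the regular locus and take closures.

A \emph{divisor over $Y$} is a prime divisor $E$ on a normal variety $Y'$ that is proper and birational over $Y$. Its coefficient in $K_{Y'/(Y,\Delta)}$ is $\ld(E)-1$. Let $F$ be a prime divisor on a normal variety $X$ that is generically \'etale over $Y$. Then $\ord_F$ restricts on $K(Y)$ to $e\ord_E$ for some $e\geq1$ and some divisor $E$ over $Y$; see \cite[Lemma 2.22]{Kol13}. The different of $\cO_F/\cO_E$ has order at least $e-1$, with equality for tame extensions. Hence
\begin{equation}\label{eq:hurwitz}
\ord_F K_{X/(Y,\Delta)}\geq e\ld(E)-1,\quad\text{with equality if $\cO_F/\cO_E$ is tame.}
\end{equation}
In particular, equality holds in residue characteristic $0$.

A morphism $\phi\colon\cX\to X$ to an algebraic space is an adequate moduli space if it is adequately affine and $\phi_*\cO_\cX=\cO_X$. We use the following facts from \cite{Alp14}.
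\begin{enumerate}[label=(A\arabic*)]
\item Adequately affine morphisms are closed under composition, and the property can be checked after a faithfully flat base change (Proposition 4.2.1).
\item The coarse space map of a stack with finite inertia is adequately affine (Section 8). So is $[\Spec B/H]\to\Spec A$, for a reductive group scheme $H$ over $A$ acting on an $A$-algebra $B$ (Section 9).
\item Adequate moduli spaces are surjective and universally closed (Theorem 5.3.1).
\end{enumerate}

The following form of Chow's lemma lets us carry out our constructions on projective varieties.

\begin{lemma}\label{lem:chow}
For every variety $Y$ there are a normal variety $Y_1$, a proper birational morphism $Y_1\to Y$, a normal projective variety $\overline Y$, and a morphism $Y_1\to\overline Y$ that is Zariski locally on $Y_1$ an open immersion.
\end{lemma}

\begin{proof}
Cover $Y$ by finitely many nonempty affine opens $U_i$. Choose a normal projective model $\overline Y$ of $K(Y)$ that dominates a projective closure of each $U_i$, and let $V_i\subset\overline Y$ be the preimage of $U_i$. The preimages of $U_i\cap U_j$ in $V_i$ and in $V_j$ coincide, since each consists of the points of $\overline Y$ whose local ring dominates a local ring of $U_i\cap U_j$. Gluing the $V_i$ along these open sets gives $Y_1$.
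\end{proof}

\section{Discs and the positivity of log discrepancies}\label{sec:necessity}

In this section we prove the following proposition, which gives one direction of each of Theorems~\ref{thm:main} and~\ref{thm:tame}.

\begin{proposition}\label{prop:necessity}
Let $\cX$ be an irreducible regular stack, let $\pi\colon\cX\to Y$ be strongly birational with $K_{\cX/(Y,\Delta)}\geq0$, and let $E$ be a divisor over $Y$. Then $\ld(E)>0$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $\pi$ is universally closed and the function field of $E$ has characteristic $0$.
\item $\pi$ is a resolution that is tame along $E$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:effective}
If $g\colon\cT\to\cX$ is a representable, generically \'etale morphism of irreducible regular stacks, then $K_{\cT/\cX}\geq0$.
\end{lemma}

\begin{proof}
After base change to a smooth chart of $\cX$ and \'etale localization on the source, $g$ is a morphism of regular schemes that is \'etale on a dense open set. Locally $L_g$ is then a map of vector bundles of equal rank, placed in degrees $-1$ and $0$. The canonical section of $\omega_g$ is the determinant of this map, so it has no poles.
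\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessity}]
(a) The generic fiber of $\cX\times_Y\Spec\cO_E$ is $\Spec K(Y)$. Its reduced closure is flat over $\cO_E$, and it meets the closed fiber because $\pi$ is universally closed. A smooth chart of the closure is therefore faithfully flat and of finite type over $\cO_E$. By \cite[17.16.2]{EGA}, the chart has a point with values in a quasi-finite, faithfully flat $\cO_E$-algebra. Normalize a component of this algebra that meets the closed fiber, and localize. We obtain a discrete valuation ring $\cO'$ dominating $\cO_E$, essentially of finite type over it and with fraction field finite over $K(Y)$, together with a $Y$-morphism $T=\Spec\cO'\to\cX$.

This morphism is generically \'etale, as $K(Y)$ has characteristic $0$. Lemma~\ref{lem:effective} and \eqref{eq:chain} give $K_{T/(Y,\Delta)}\geq0$. By \eqref{eq:hurwitz} this means $e\ld(E)\geq1$, where $e$ is the ramification index.

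(b) Let $\cT\to\cX$ be a representable $Y$-morphism from the $\ell$th root stack of $\Spec\cO_E$. The stack $\cT$ is regular. In every characteristic, its relative canonical divisor over $\cO_E$ is $\ell-1$ times the reduced closed point; see \eqref{eq:root} below. So $K_{\cT/(Y,\Delta)}$ has coefficient $\ell\ld(E)-1$. This number is nonnegative by Lemma~\ref{lem:effective} and \eqref{eq:chain}.
\end{proof}

\section{Alterations with controlled branch locus}\label{sec:alt}

This section establishes the version of de Jong's theorem that we need. The argument is his fibration into curves \cite{dJ96,dJ97}.

\begin{definition}
If $\cha k=p>0$, a \emph{radical tower of length $r$} is a composition
\[
U^{(r)}\to\dots\to U^{(0)},\qquad U^{(i)}=\Spec_{U^{(i-1)}}\cO[x_i]/(x_i^p-a_i),\quad a_i\in\Gamma(U^{(i-1)},\cO).
\]
If $\cha k=0$, the only radical tower is the identity, of length $0$.
\end{definition}

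Radical towers are finite flat universal homeomorphisms, and they are stable under composition and base change. The normalization of a variety in a finite purely inseparable extension of its function field is a radical tower over some dense open subset.

\begin{definition}
Let $Y$ be a projective variety and let $U\subset Y$ be a dense open subset. A \emph{controlled alteration over $U$} is a morphism $f\colon X\to Y$ from a regular projective variety, with an action of a finite group $G$ on $X$ over $Y$, such that
\begin{enumerate}[label=(\roman*)]
\item $f^{-1}(U)\to U$ is a $G$-torsor followed by a radical tower, and
\item $X\setminus f^{-1}(U)$ is a $G$-snc divisor.
\end{enumerate}
It is \emph{adapted} to a closed subset $Z\subsetneq Y$ if $X\setminus f^{-1}(U\setminus Z)$ is also a $G$-snc divisor.
\end{definition}

Condition (i) implies that $U$ is regular, by flat descent.

\begin{proposition}\label{prop:alt}
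Let $Y$ be a projective variety, let $V\subset Y$ be a dense open subset, and let $L/K(Y)$ be a finite separable extension. There is a controlled alteration $X\to Y$ over some dense open $U\subset V$ such that $L$ embeds in $K(X)$ over $K(Y)$.
\end{proposition}

The proof uses flattening by blow-ups \cite[5.2.2]{RG71} and the following two results on families of curves.

The first is Temkin's stable modification theorem \cite[Theorems 1.1 and 1.5, Corollary 1.3]{Tem10}. Let $P$ be an integral noetherian scheme. Let $C$ and a closed subscheme $H\subset C$ be flat and of finite type over $P$, of pure relative dimensions $1$ and $0$. Call $(C,H)$ \emph{semistable} if the geometric fibers of $C$ are nodal, and $H$ is \'etale over $P$ and lies in the smooth locus of $C\to P$. Suppose that the generic fiber is semistable. Then after base change along a generically \'etale alteration of $P$, there is a \emph{stable modification} $(C',H')\to(C,H)$. This is a projective morphism with semistable source that is an isomorphism on generic fibers, and for which $\omega_{C'/P}(H')$ is ample over $C$. Stable modifications are preserved by dominant base change. Over a normal base they are unique up to unique isomorphism, and they are isomorphisms over the semistable locus.

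The second resolves the singularities of a semistable family.

\begin{lemma}\label{lem:nodal}
Let $P$ be a regular projective variety and let $(C,H)$ be projective and semistable over $P$. Let a finite group $G$ act compatibly on $(C,H)$ and $P$. Suppose that $C$ is smooth over the complement $W$ of a $G$-snc divisor $B\subset P$. Then there is an equivariant projective birational morphism $X\to C$, an isomorphism over $W$, such that $X$ is regular and the union of the preimages of $B$ and $H$ is a $G$-snc divisor.
\end{lemma}

\begin{proof}
This is standard; compare \cite[Proposition 5.11]{dJ97}. \'Etale locally at a node, $C$ is given by $uv=a$, where $a$ is a monomial in local equations of $B$. So $C$ with the boundary $H\cup C_B$ is log smooth over $(P,B)$, and hence log regular \cite[Theorem 8.2]{Kat94}. Log regular schemes have a functorial, and thus equivariant, resolution by log blow-ups, on which the boundary has normal crossings \cite[\S3.4]{IT14}.

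Now blow up the strict transforms of the strata of this boundary, in order of decreasing codimension, as in \cite[7.2]{dJ96}. The divisors arising from the strata of a fixed codimension form a regular $G$-stable divisor, so the boundary becomes $G$-snc. None of these blow-ups changes the locus where the characteristic monoid has rank at most $1$, and this locus contains $C_W$.
\end{proof}

The next lemma is the inductive step. It shrinks $V$ only by removing fibers over the base, which will be needed for Theorem~\ref{thm:tame}.

\begin{lemma}\label{lem:fibration}
Let $Y\to P$ be a dominant morphism of projective varieties whose generic fiber is a curve. Assume that Proposition~\ref{prop:alt} holds for all varieties whose function field has the same transcendence degree over $k$ as $K(P)$. Let $V\subset Y$ be a dense open subset that is smooth over $P$, let $\widetilde V\to V$ be a torsor under a finite group $\Gamma$ with $\widetilde V$ integral, and let $Z\subsetneq Y$ be closed.

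Then for some dense open $W\subset P$, there is a controlled alteration $f\colon X\to Y$ over $U=V\times_PW$ that is adapted to $Z$. Moreover, $f^{-1}(U)$ is a connected component of $\widetilde V\times_PW'$, where $W'$ is a regular variety that is finite and flat over $W$.
\end{lemma}

\begin{proof}
We may replace $V$ by its restriction to any dense open subset of $P$. Put $F=K(P)$. Let $C_F$ be the normal projective curve containing $\widetilde V_F$, and let $H_F\subset C_F$ be the reduced complement of the preimage of $V\setminus Z$.

\emph{Step 1: reduction to the case where $C_F$ is smooth and $H_F$ is \'etale over $F$.} Both properties hold for the corresponding objects formed over the perfect closure of $F$. They therefore hold over some finite purely inseparable extension $F_1/F$. Let $P_1$ be the normalization of $P$ in $F_1$, and put $Y_1=(Y\times_PP_1)_{\mathrm{red}}$. The schemes $V\times_PP_1$ and $\widetilde V\times_PP_1$ are irreducible and smooth over $P_1$, hence integral. The first is the preimage of $V$ in $Y_1$, and after restriction to a dense open subset of $P$ it is a radical tower over $V$. So the lemma for $Y_1\to P_1$ implies the lemma for $Y\to P$.

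\emph{Step 2: a semistable model.} Let $C$ be the normalization of $Y$ in $K(\widetilde V)$, and let $H\subset C$ be the closure of $H_F$. Choose a regular dense open $W_0\subset P$ over which the following hold:
\begin{itemize}
\item $C$ is smooth and $H$ is \'etale;
\item $C\setminus H$ is the preimage of $V\setminus Z$;
\item $C\setminus\widetilde V$ is a union of connected components of $H$.
\end{itemize}

Choose a blow-up $P_2\to P$ over which the strict transforms $C_2$ and $H_2$ are flat. By Temkin's theorem, $(C_2,H_2)$ has a stable modification after base change along a generically \'etale alteration $P_3\to P_2$. After blowing up $P_2$ further and replacing $P_3$ by its strict transform, we may assume that $P_3\to P_2$ is finite. Shrink $W_0$ so that $P_2\to P$ is an isomorphism over it.

Apply Proposition~\ref{prop:alt} to $P_2$, $W_0$ and $K(P_3)/F$. We obtain a controlled alteration $P'\to P_2$ over some $W\subset W_0$, with group $G_P$. Write $W'\to W_1\to W$ for its torsor and its radical tower. As $P'$ is normal and $P_3\to P_2$ is finite, $P'\to P_2$ factors through $P_3$. Thus $(C_2,H_2)\times_{P_2}P'$ has a stable modification $(C',H')$. The modification is an isomorphism over $W'$, and by uniqueness the action of $\Gamma\times G_P$ lifts to it.

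\emph{Step 3: conclusion.} Let $X'\to C'$ be given by Lemma~\ref{lem:nodal}. The preimage of $U=V\times_PW$ in $X'$ is the dense open subset $\widetilde V\times_PW'$. It is a $(\Gamma\times G_P)$-torsor over $V\times_PW_1$, which is connected and is a radical tower over $U$. Let $X$ be a connected component of $X'$, and let $G\subset\Gamma\times G_P$ be its stabilizer. Then $f\colon X\to Y$ satisfies (i).

The set $D=X\setminus f^{-1}(U\setminus Z)$ is the union of the preimages of $P'\setminus W'$ and $H'$, so it is a $G$-snc divisor. Its closed subset $X\setminus f^{-1}(U)$ is $G$-stable, and it has pure codimension one by the last condition on $W_0$. It is therefore a union of orbits of components of $D$, and is $G$-snc as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alt}]
Put $K=K(Y)$. We may assume that $L/K$ is Galois. We use induction on the transcendence degree $n$ of $K/k$. If $n=0$, let $X$ be the normalization of $Y$ in $L$. It is regular of dimension at most one, and any sufficiently small $U$ will do.

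Suppose $n>0$, and choose $k\subset F\subset K$ with $K/F$ of transcendence degree one. There is a finite purely inseparable extension $F_1/F$ such that $KF_1/F_1$ is separable \cite[Tag 04KM]{Stacks}. The normalization of $Y$ in $KF_1$ is a radical tower over a dense open subset of $V$. It suffices to prove the proposition for this normalization and the extension $LF_1$, so we may assume that $K/F$ is separable.

Choose a projective model $P$ of $F$. After shrinking $V$, we may replace $Y$ by the closure of the graph of $Y\dashrightarrow P$. Shrink $V$ again so that it is regular and smooth over $P$, and so that its normalization $\widetilde V$ in $L$ is \'etale over it. Lemma~\ref{lem:fibration} with $Z=\emptyset$ gives a controlled alteration. Since $f^{-1}(U)$ dominates $\widetilde V$, the field $K(X)$ contains $L$.
\end{proof}

We finish by constructing the variety that will be the moduli space of our resolution.

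\begin{lemma}\label{lem:coarse}
A controlled alteration $f\colon X\to Y$ over $U$ factors as $X\xrightarrow{\nu}Y'\to Y$, where $Y'$ is a normal projective variety, $\nu$ is finite and $G$-invariant, and $Y'\to Y$ is an isomorphism over $U$. There is an effective Cartier divisor $B$ on $Y'$ with support $Y'\setminus U$.
\end{lemma}

\begin{proof}
Let $K=K(Y)$ and let $q$ be the degree of the radical tower. The quotient $X/G$ is a normal projective variety with $K(X/G)^q\subset K$. Let $Y'$ be the topological space of $X/G$ with the sheaf of rings $\cO_{X/G}\cap K$. For an affine open $\Spec A_1\subset X/G$, the ring $A_1\cap K$ lies between the finitely generated $\Lambda$-algebra $\Lambda[A_1^q]$ and its finite extension $A_1$. So $Y'$ is a normal variety, and $X/G\to Y'$ is a finite universal homeomorphism. The $q$th power of an ample line bundle on $X/G$ descends, so $Y'$ is projective. The induced map $Y'\to Y$ is finite and birational over the regular scheme $U$, and hence is an isomorphism there.

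Since $\nu$ is finite, the reduced divisor $X\setminus f^{-1}(U)$ has an equation $u$ locally over $Y'$. The elements $\prod_{\sigma\in G}\sigma(u)^q\in K$ are local equations for the required divisor $B$.
\end{proof}

\section{Raising discrepancies in positive characteristic}\label{sec:charp}

The aim of this section is to turn a controlled alteration into a resolution whose canonical divisor is as large as we wish along the boundary.

Fix a controlled alteration $f\colon X\to Y$ over $U$, with group $G$ and a radical tower of length $r$. Let $\nu\colon X\to Y'$ and $B$ be as in Lemma~\ref{lem:coarse}, and fix a nonzero rational section $\theta$ of $\omega_U$.

\begin{proposition}\label{prop:groupoid}
Suppose $\cha k=p>0$ and $r\geq1$. There are an integer $c\geq0$ and a divisor $\Theta$ on $X$ with the following property. For all integers $N_1,\dots,N_r$ with
\begin{equation}\label{eq:N}
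N_r>c\qquad\text{and}\qquad N_{i-1}\geq pN_i+c\quad(1<i\leq r),
\end{equation}
the map $\nu$ factors as $X\xrightarrow{\rho}\cZ\to Y'$ in such a way that the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\cZ$ is an irreducible regular stack with finite diagonal, and $\rho$ is finite, flat and surjective. The map $\cZ\to Y'$ is a coarse space map and is an isomorphism over $U$.
\item Let $D\subset X$ be a reduced $G$-stable divisor. Suppose that $D$ is disjoint from $f^{-1}(U)$, or that it is the closure of the scheme-theoretic preimage of a divisor in $U$. Then $D=\rho^*\cD$ for an effective Cartier divisor $\cD$ on $\cZ$.
\item $\rho^*\Div_\cZ(\theta)=\Theta+(p-1)(N_1+\dots+N_r)\,\nu^*B$.
\end{enumerate}
\end{proposition}

\begin{remark}\label{rem:r0}
If $r=0$, in any characteristic, we put $\cZ=[X/G]$. Then (a) and (b) hold and $\rho$ is \'etale. For every $r$, divisors as in (b) that form an snc family on $X$ descend to an snc family on $\cZ$. Indeed, regularity of their intersections and the property of being a regular sequence both descend along $\rho$.
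\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:groupoid}]
\emph{Step 1: the equivalence relation over $U$.} Put $X^\circ=f^{-1}(U)$, and let $U_1\to U$ be the radical tower, with equations $x_i^p=a_i$. By topological invariance of the \'etale site, $X^\circ=U_0\times_UU_1$ for a $G$-torsor $U_0\to U$. Let
\[
R^\circ=X^\circ\times_{U_0}X^\circ,
\]
with projections $s,t$. Then $X^\circ\times_UX^\circ$ is the semidirect product groupoid $G\ltimes R^\circ$.

We regard functions on $X^\circ$ as functions on $R^\circ$ by means of $s$. Put $\xi_i=t^*x_i-s^*x_i$. Each $a_i$ is a polynomial in $x_1,\dots,x_{i-1}$ with coefficients in $\Gamma(U,\cO)$. Hence $t^*a_i-s^*a_i=P_i(\xi_1,\dots,\xi_{i-1})$, where $P_i$ has coefficients in $\Gamma(X^\circ,\cO)$ and no constant term. Since $R^\circ=X^\circ\times_UU_1$, we get
\begin{equation}\label{eq:xi}
\cO_{R^\circ}=\cO_{X^\circ}[\xi_1,\dots,\xi_r]/(\xi_i^p-P_i)_{1\leq i\leq r}.
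\end{equation}
The monomials $\xi^\alpha$ with $0\leq\alpha_i<p$ form a basis, and the identity section is $\xi=0$.

\emph{Step 2: extension over the boundary.} Cover $Y'$ by finitely many affine opens on which $B$ is principal. For one of them, let $h$ be an equation of $B$, let $\Spec A$ be its preimage in $X$, and let $\Spec C$ be its preimage in $R^\circ$. Note that $s^*h=t^*h$. Choose finitely many generators $g$ of the $\Lambda$-algebra $A$. Each $t^*g-s^*g$ vanishes on the identity section, so it is a polynomial $Q_g(\xi)$ over $A[1/h]$ with no constant term. Choose $c$ so that, on every member of the cover, all the $h^cP_i$ and $h^cQ_g$ have coefficients in $A$.

Given $N_1,\dots,N_r$ satisfying \eqref{eq:N}, put
\[
\eta_i=h^{-N_i}\xi_i,\qquad A'=A[\eta_1,\dots,\eta_r]\subset C.
\]
By \eqref{eq:N}, the polynomial $P_i'=h^{-pN_i}P_i(h^{N_1}\eta_1,\dots,h^{N_{i-1}}\eta_{i-1})$ has coefficients in $A$. We have $\eta_i^p=P_i'$. The algebra with these relations is free over $A$ on the $\eta^\alpha$ with $0\leq\alpha_i<p$, and it becomes $C$ when $h$ is inverted. Therefore
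\begin{equation}\label{eq:eta}
A'=A[\eta_1,\dots,\eta_r]/(\eta_i^p-P_i')_{1\leq i\leq r}.
\end{equation}
As every $N_i$ exceeds $c$, we have $Q_g(\xi)\in hA'$ for each generator $g$. It follows that $t^*A\subset A'$ and
\begin{equation}\label{eq:congruence}
t^*g\equiv s^*g\pmod{hA'}\qquad\text{for all }g\in A.
\end{equation}

We check that the groupoid operations preserve $A'$. The identity sends $\eta_i$ to $0$. The inverse exchanges $s^*A$ with $t^*A$ and sends $\eta_i$ to $-\eta_i$. It is thus an involution of $A'$, and so $A'$ is also finite and free over $A$ via $t^*$. Composition acts by
\[
s^*g\mapsto s^*g\otimes1,\qquad \eta_i\mapsto\eta_i\otimes1+1\otimes\eta_i.
\]
It therefore sends $A'$ into $A'\otimes_{t,A,s}A'$, which by flatness is a subring of its localization at $h$. The groupoid axioms hold after inverting $h$. They hold before as well, because the tensor powers of $A'$ have no $h$-torsion.

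Multiplying $h$ by a unit on $Y'$ does not change $A'$. So the schemes $\Spec A'$ glue to a finite flat groupoid $R\rightrightarrows X$ over $Y'$ extending $R^\circ$. The group $G$ fixes $h$ and the $x_i$, so it acts on $R$ by groupoid automorphisms. Define
\[
\cZ=[X/(G\ltimes R)].
\]

\emph{Step 3: proof of (a) and (b).} The quotient of a flat, finitely presented groupoid is an Artin stack \cite[Tag 06FI]{Stacks}. The cover $\rho$ is finite and faithfully flat, so $\cZ$ is irreducible, regular and of finite type. Its diagonal is finite because $G\times R\to X\times_SX$ is finite. Over $U$ the groupoid is $X^\circ\times_UX^\circ$, whose quotient is $U$. The ring of invariants in $A$ is $A\cap K(Y)$, so the coarse space is $Y'$. This proves (a).

If $D$ is reduced and disjoint from $X^\circ$, then its ideal $I\subset A$ contains $h$. By \eqref{eq:congruence} we have $(s^*I)A'=(t^*I)A'$. Since $D$ is also $G$-stable, it descends to $\cZ$. In the second case of (b), let $\cD$ be the closure in $\cZ$ of the given divisor in $U$, and use that scheme-theoretic closure commutes with the flat base change $\rho$.

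\emph{Step 4: proof of (c).} The base change of $\rho$ along itself is the source map of $G\ltimes R$. Hence $\omega_\rho=e^*\omega_s$, where $s\colon R\to X$ is the source and $e\colon X\to R$ is the identity. The complete intersection presentations \eqref{eq:xi} and \eqref{eq:eta} give generators
\[
\tau=\bigwedge_i d\xi_i\otimes\Big(\bigwedge_i(\xi_i^p-P_i)\Big)^{\vee},\qquad
\tau'=\bigwedge_i d\eta_i\otimes\Big(\bigwedge_i(\eta_i^p-P_i')\Big)^{\vee}
\]
of $\omega_s$ on $R^\circ$ and on $\Spec A'$, respectively. Here differentials are taken relative to $X$, and the equations are viewed as a basis of the conormal sheaf. We have
\[
d\eta_i=h^{-N_i}d\xi_i,\qquad \eta_i^p-P_i'=h^{-pN_i}(\xi_i^p-P_i).
\]
So $\tau'=h^{(p-1)\sum N_i}\tau$, and the rational section $e^*\tau$ of $\omega_\rho$ has divisor $-(p-1)(\sum N_i)\nu^*B$.

The product $\rho^*\theta\otimes e^*\tau$ is a rational section of $\rho^*\omega_\cZ\otimes\omega_\rho=\omega_X$. It is defined entirely in terms of $X^\circ\to U$, so its divisor $\Theta$ does not depend on the $N_i$. Subtracting the divisor of $e^*\tau$ gives (c).
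\end{proof}

\section{Raising discrepancies in mixed characteristic}\label{sec:mixed}

When $\cha k=0$ there are no radical towers to work with. In this section we show that a sufficiently large field extension has the same effect along divisors of positive residue characteristic.

\begin{proposition}\label{prop:mixed}
Suppose $\cha k=0$ and $(Y,\Delta)$ is log-terminal in characteristic zero. There is a finite extension $L/K(Y)$ with the following property. If $X\to Y$ is a dominant, generically finite morphism from a regular variety, and $L$ embeds in $K(X)$ over $K(Y)$, then $K_{X/(Y,\Delta)}\geq0$.
\end{proposition}

\begin{lemma}\label{lem:different}
Suppose $\cha k=0$, and let $c\in\Lambda$ be nonzero. There is a finite extension $k'/k$ such that, if $\Lambda'$ is the integral closure of $\Lambda$ in $k'$, then $c$ divides the different $\fd_{\Lambda'/\Lambda}$ at every maximal ideal of positive residue characteristic.
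\end{lemma}

\begin{proof}
Only finitely many maximal ideals contain $c$, and the different grows in towers. So it suffices to treat the primes above one maximal ideal $\fp\subset\Lambda$, of residue characteristic $p$. The completion $O$ of $\Lambda$ at $\fp$ is finite over a Cohen ring $C$, in which $p$ is a uniformizer. Take $k'=k(\zeta)$ with $\zeta$ a primitive $p^N$th root of unity, and let $O'$ be the completion of $\Lambda'$ at a prime above $\fp$. Normalize the valuation by $v(p)=1$.

The cyclotomic polynomial is Eisenstein in $\zeta-1$ over $C$. Thus $C[\zeta]\subset O'$ is a discrete valuation ring whose different over $C$ has valuation $N-1/(p-1)$. By transitivity of the different,
\[
v(\fd_{O'/O})=v(\fd_{O'/C})-v(\fd_{O/C})\geq N-1-v(\fd_{O/C}).
\]
This exceeds $v(c)$ for large $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mixed}]
Put $K=K(Y)$, let $n$ be its transcendence degree over $k$, and fix a nonzero $\theta\in\Omega^n_{K/k}$. Choose $m\geq1$, a finite affine open cover $\{Y_i\}$ of $Y$, and $g_i\in K^\times$ such that
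\[
m(\Div_Y(\theta)+\Delta)=\Div(g_i)\quad\text{on }Y_i.
\]
Let $L_0$ be obtained from $K$ by adjoining an $m$th root of each $g_i$, and put $\theta_i=g_i^{-1/m}\theta$.

Let $X$ be any regular variety that is dominant and generically finite over $Y$, with $L_0\subset K(X)$. Then $K_{X/(Y,\Delta)}=\Div_X(\theta_i)$ over $Y_i$, so this divisor has integer coefficients. Along a prime divisor of residue characteristic $0$, the coefficient is greater than $-1$ by \eqref{eq:hurwitz}, and is therefore nonnegative.

Apply Proposition~\ref{prop:alt} to a projective closure of $Y_i$ and restrict to $Y_i$. This gives a regular variety $X_i$, proper and generically finite over $Y_i$, with $L_0\subset K(X_i)$. By the previous paragraph, $\theta_i$ is a regular $n$-form on the smooth $k$-variety $X_i\otimes_\Lambda k$. Hence there is a nonzero $c\in\Lambda$ such that each $c\theta_i$ extends to a global section of $\Omega^n_{X_i/S}$. Choose $k'$ and $\Lambda'$ as in Lemma~\ref{lem:different}, and put $S'=\Spec\Lambda'$. Let $L$ be a compositum of $L_0k'$ and the $K(X_i)$ over $L_0$.

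Suppose now that $L\subset K(X)$. It remains to consider a prime divisor $F\subset X$ of positive residue characteristic. The scheme $T=\Spec\cO_F$ maps to some $Y_i$, and by properness this map lifts to $X_i$. Also, $T$ maps to $S'$ because it is normal. So $c\theta_i$ comes from a section of $\Omega^n_{T/S}$, and hence from a section of $\Omega^n_{T/S'}$. The morphism $T\to S'$ is a generically smooth local complete intersection, so there is a canonical map $\Omega^n_{T/S'}\to\omega_{T/S'}$ which is generically the usual identification. Thus $c\theta_i$ has no pole as a section of $\omega_{T/S'}$. Finally, $\omega_{T/S}=\omega_{T/S'}\otimes\fd_{\Lambda'/\Lambda}^{-1}$, so
\[
\ord_FK_{X/(Y,\Delta)}\geq\ord_F(\fd_{\Lambda'/\Lambda})-\ord_F(c)\geq0.\qedhere
\]
\end{proof}

\section{Lowering discrepancies by determinants}\label{sec:lower}

In this section we remove discrepancies that are greater than $-1$. The construction, by degenerations of framed bundles, is due to Satriano and Usatine \cite{SU23}, who prove that it is crepant by motivic integration in characteristic zero. We give a direct verification that is valid over $S$.

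\begin{proposition}\label{prop:lower}
Let $\cZ\to Y$ be a resolution with finite diagonal whose coarse space $Y'$ is a normal scheme. Suppose that
\[
K_{\cZ/(Y,\Delta)}=\sum_{i=1}^m a_i\cD_i
\]
for an snc family $\cD_1,\dots,\cD_m$ and rational numbers $a_i>-1$. Write $a_i+1=r_i/\ell_i$ with $r_i,\ell_i$ positive integers, and let $\cZ'\to\cZ$ be obtained by taking the $\ell_i$th root of each $\cD_i$. Then there is a morphism $\cX\to\cZ'$ with a representable section such that $\cX\to Y$ is a crepant resolution of $(Y,\Delta)$ with affine diagonal and moduli space $Y'$.
\end{proposition}

Let $\cM_r=[\Mat_r/\GL_r]$ over $S$, where $\GL_r$ acts on $r\times r$ matrices by left multiplication. Let $\cN_r\subset\cM_r$ be the divisor $\det=0$. Its complement is $S$. The pullback of $L_{\cM_r/S}$ to $\Mat_r$ is a map of vector bundles in degrees $0$ and $1$, which at a matrix $M$ is dual to $\xi\mapsto\xi M$. This map has determinant $\det(M)^r$, and so
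\begin{equation}\label{eq:Mr}
K_{\cM_r/S}=-r\cN_r.
\end{equation}
Consider the $\ell$th power map $\cM_1\to\cM_1$ and the determinant $\cM_r\to\cM_1$. Both are flat and surjective, and both are isomorphisms over $S\subset\cM_1$. By \eqref{eq:Mr}, their relative canonical divisors are
\begin{equation}\label{eq:root}
(\ell-1)\cN_1\qquad\text{and}\qquad(1-r)\cN_r.
\end{equation}
By flatness, their cotangent complexes commute with base change. The base changes of the first map are the root stacks.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The stack $\cZ'$ is regular, and the roots $\cD_i'$ of the $\cD_i$ form an snc family. It has finite diagonal over $Y$ and coarse space $Y'$. By \eqref{eq:chain} and \eqref{eq:root},
\[
K_{\cZ'/(Y,\Delta)}=\sum_i(\ell_i-1+\ell_ia_i)\cD_i'=\sum_i(r_i-1)\cD_i'.
\]
The divisors $\cD_i'$ define a map $\cZ'\to\cM_1^m$. Put
\[
\cX=\cZ'\times_{\cM_1^m}\prod_i\cM_{r_i}.
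\]
Then $\cX\to\cZ'$ is faithfully flat and is an isomorphism away from the $\cD_i'$, so $\cX$ is irreducible. The maps $x\mapsto\diag(x,1,\dots,1)$ give a section, and any section is representable.

Let $\Spec A\to\cZ'$ be a smooth chart on which $\cD_i'$ has equation $t_i$. Over this chart, $\cX$ is
\begin{equation}\label{eq:chart}
\Big[\Spec\big(A[M_1,\dots,M_m]/(\det M_i-t_i)_i\big)\Big/\prod_i\SL_{r_i}\Big],
\end{equation}
where $M_i$ is an $r_i\times r_i$ matrix of variables. We show that the ring in \eqref{eq:chart} is regular at any prime $\fq$. If $M_i$ has corank at most $1$ at $\fq$, then $\det\colon\Mat_{r_i}\to\bA^1$ is smooth there. Such indices contribute a smooth morphism and may be omitted. For the remaining indices, row reduction shows that $\det M_i$ lies in the square of the maximal ideal of $A[M]_\fq$. The corresponding $t_i$ vanish at $\fq$. They are part of a regular system of parameters of $A_{\fq\cap A}$, and hence of $A[M]_\fq$. The same is then true of the elements $\det M_i-t_i$. Thus $\cX$ is regular.

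By \eqref{eq:root}, $K_{\cX/\cZ'}$ is the pullback of $\sum(1-r_i)\cD_i'$. So $K_{\cX/(Y,\Delta)}=0$.

The presentation \eqref{eq:chart} shows that $\cX\to Y$ has affine diagonal. With (A1) and (A2), it also shows that $\phi\colon\cX\to Y'$ is adequately affine. A local section of $\phi_*\cO_\cX$ is a rational function $g$ on $Y'$. If $g$ had a pole along a prime divisor, then $1/g$ would vanish at its generic point. Since $\phi$ is surjective, $g$ would then fail to be regular on $\cX$. As $Y'$ is normal, we conclude that $\phi_*\cO_\cX=\cO_{Y'}$.
\end{proof}

\begin{remark}\label{rem:logres}
If a log-terminal pair has a log resolution, we can take it as $\cZ$. Then $\cZ'$ is tame, and proper over $Y$. By \cite[Theorem 3.1]{BV24}, each map $\Spec\cO_E\to Y$ lifts to a representable map from a root stack to $\cZ'$. Composing with the section shows that $\cX$ is tame along every divisor over $Y$.
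\end{remark}

\section{Good moduli spaces in positive characteristic}\label{sec:good}

This section proves Theorem~\ref{thm:good}. Here $\Lambda=k$ is algebraically closed of characteristic $p>0$, and $\cX\to X\to Y$ is a good crepant resolution. We may assume that $Y$ is affine. The proof rests on the following local description of the algebraic space $X$.

\begin{lemma}\label{lem:toric}
For each closed point $x\in X$ there are a normal affine variety $X_1$, an action on $X_1$ of a finite group $\Gamma$ of order prime to $p$, an \'etale map $X_1/\Gamma\to X$ whose image contains $x$, and an \'etale map $X_1\to T$ to a toric variety, such that
\[
K_{X_1/Y}=\sum_j\Big(\frac1{m_j}-1\Big)F_j.
\]
Here the $F_j$ are the components of the preimage of the toric boundary, and the $m_j$ are positive integers.
\end{lemma}

\begin{proof}
The closed point of $\cX$ above $x$ has a linearly reductive stabilizer $H$. The slice theorem and Luna's fundamental lemma \cite[Theorems 1.1, 1.2 and \S4]{AHR20} give a representation $V$ of $H$, a smooth connected affine $H$-scheme $\Spec A$, and \'etale maps
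\[
[V/H]\longleftarrow[\Spec A/H]\longrightarrow\cX
\]
that are base changes of \'etale maps $V\git H\leftarrow\Spec A^H\to X$. The image of the last map contains $x$. By Nagata's theorem \cite[IV, \S3, 3.6]{DG70}, the identity component $H^0$ is diagonalizable and $\Gamma=H/H^0$ has order prime to $p$. Put
\[
T=V\git H^0,\qquad X_1=\Spec A^{H^0},\qquad\cW=[\Spec A/H^0].
\]
Then $X_1\to T$ is \'etale and $\cW=[V/H^0]\times_TX_1$. The map $\cW\to\cX$ is \'etale, so $K_{\cW/Y}=0$.

Choose coordinates $V=\bA^N$ that diagonalize $H^0$. Then $T$ is toric, and $\psi\colon[V/H^0]\to T$ is $\bG_m^N$-equivariant. As $\cX\to Y$ is strongly birational, $[V/H]\to V\git H$ is an isomorphism over a dense open set. Over that set $[V/H^0]$ is a scheme, so $\psi$ is also an isomorphism over a dense open set. By equivariance, $\psi$ identifies the preimage of the open orbit $T^\circ$ with $T^\circ$, and this preimage is $[\bG_m^N/H^0]$.

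An invariant volume form on $T^\circ$ has a simple pole along each boundary divisor of $T$. It also has a simple pole along each coordinate divisor of $[V/H^0]$. This follows from \eqref{eq:Mr} with $r=1$, because $[V/H^0]\to\cM_1^N$ is a $T^\circ$-torsor.

Away from the $F_j$ we have $\cW=X_1$, so $K_{X_1/Y}$ vanishes there. Since $\cW\to X_1$ is surjective, some prime divisor $\cD$ of $\cW$ dominates $F_j$. Let $m_j$ be its multiplicity in the pullback of $F_j$. By the previous paragraph, $\cD$ has coefficient $m_j-1$ in $K_{\cW/X_1}$, computed over the regular locus of $X_1$. If $b_j$ is the coefficient of $F_j$ in $K_{X_1/Y}$, then \eqref{eq:chain} gives $0=m_j-1+m_jb_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
For a chart as in Lemma~\ref{lem:toric}, put $\Delta_1=\sum(1-1/m_j)F_j$. Then $K_{X_1}+\Delta_1$ is the pullback of $K_Y$. Let $F$ be a divisor over $X_1$, inducing the divisor $E$ over $Y$ with ramification index $e$. Since $p$ does not divide the order of $\Gamma$, the extension $\cO_F/\cO_E$ is tame, and \eqref{eq:hurwitz} gives
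\begin{equation}\label{eq:tamecover}
\ld_{(X_1,\Delta_1)}(F)=e\ld_Y(E).
\end{equation}
As $X\to Y$ is proper, every $E$ arises in this way from some chart.

(a) The pair $(X_1,\sum F_j)$ is \'etale over a toric pair, so it is log canonical, and $X_1$ is smooth away from the $F_j$. Lowering all the coefficients shows that $(X_1,\Delta_1)$ is log-terminal. Now apply \eqref{eq:tamecover}.

(b) Let $Y$ be the cone, which is a hypersurface of dimension $n$. The blow-up of its vertex is smooth, and the exceptional divisor has discrepancy $n-2$. So $Y$ is terminal, and $\ld_Y(E)\geq n-1$ for every $E$ centered at the vertex. For $E$ centered at any other closed point, $\ld_Y(E)\geq n$. Suppose that $Y$ has a good crepant resolution. Since $K_Y$ is Cartier, every $m_j$ equals $1$. Thus $\Delta_1=0$ and $K_{X_1}$ is Cartier.

\emph{Step 1: bounding the fibers of $X\to Y$.} We claim that each point $\zeta\in X_1$ of codimension $c\geq1$ is the center of a divisor with log discrepancy at most $c$. Suppose $\zeta$ lies over the orbit of a cone $\sigma$ of dimension $b$. If $b=0$, blow up $\zeta$. Otherwise, the sum of $b$ linearly independent primitive ray generators of $\sigma$ lies in its relative interior. The ray it spans defines a toric divisor with log discrepancy at most $b$, whose open orbit is smooth over the orbit of $\sigma$. Pull this divisor back to $X_1$ and blow up the preimage of $\zeta$ in it. This adds $c-b$ to the log discrepancy, which proves the claim.

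If the fiber of $X$ over a closed point $y$ has dimension $d$, then some chart $X_1$ has a point of codimension $n-d$ over $y$. The claim and \eqref{eq:tamecover} give a divisor $E$ centered at $y$ with $\ld_Y(E)\leq n-d$. Hence $X\to Y$ is finite, and so an isomorphism, away from the vertex. The fiber $C$ over the vertex has dimension at most $1$.

\emph{Step 2: $C$ is not a curve.} Let $O$ be the henselian local ring of $Y$ at the vertex. It is a complete intersection that is regular in codimension $3$, so it is factorial \cite[XI, 3.14]{SGA2}. Put $X_O=X\times_Y\Spec O$, and suppose $\dim C=1$. Choose a closed point $z\in C$. On an affine \'etale neighborhood of $z$ in $X_O$, choose a function that vanishes at $z$ but on no branch of $C$. Its zero scheme is quasi-finite over $O$ at $z$. Since $O$ is henselian, the connected component of this zero scheme through $z$ is local and finite over $O$.

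The image $D$ of this component in $X_O$ is closed and meets $C$ only at $z$. Its image in $\Spec O$ has pure codimension one, so it is the zero set of some $u\in O$. The zero set of $u$ on $X_O$ is then $D\cup C$. This has a component of codimension $n-1>1$, contrary to Krull's theorem.

\emph{Step 3: conclusion.} We now know that $X=Y$. Take a chart $X_1$ at the vertex. The map $X_1\to Y$ is quasi-finite with $K_{X_1/Y}=0$, so it is \'etale in codimension one. By purity of the branch locus for regular rings and for complete intersections of dimension at least $3$ \cite[X, 3.4]{SGA2}, it is \'etale. So $O$ is the henselization of a local ring of $T$. A toric variety is smooth wherever it is factorial. Hence $O$ is regular, a contradiction.
\end{proof}

\section{Crepant resolutions in positive and mixed characteristic}\label{sec:final}

We now assemble the preceding results to prove Theorem~\ref{thm:main}, Corollary~\ref{cor:main} and Theorem~\ref{thm:tame}.

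\begin{proof}[Proof of Theorem~\ref{thm:main}]
A resolution is universally closed by (A3), so (1) implies (2). Proposition~\ref{prop:necessity}(a) shows that (2) implies (3).

Assume (3). If $\dim Y=0$ there is nothing to prove, so suppose $\dim Y>0$. Choose $Y\leftarrow Y_1\to\overline Y$ as in Lemma~\ref{lem:chow}, with $Y_1=\overline Y=Y$ if $Y$ is projective. Choose a dense open $V\subset\overline Y$ whose preimage in $Y_1$ misses the support of $K_{Y_1/(Y,\Delta)}$. Using Proposition~\ref{prop:alt}, we choose a controlled alteration $f\colon X\to\overline Y$ over some $U\subset V$ as follows.
\begin{itemize}
\item If $\cha k=0$, we require that $K(X)$ contain the field $L$ of Proposition~\ref{prop:mixed}.
\item If $\cha k=p>0$, we require that the radical tower have length $r\geq1$. To arrange this, note that $K(Y)$ is imperfect because it has a discrete valuation. Apply Proposition~\ref{prop:alt} to the normalization of $\overline Y$ in a purely inseparable extension of degree $p$, and to an open subset on which this normalization is a radical tower over part of $V$.
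\end{itemize}

Let $X\to\overline\cZ\to\overline Y{}'$ be given by Remark~\ref{rem:r0} in the first case, and by Proposition~\ref{prop:groupoid} in the second. The $G$-orbits of components of $X\setminus f^{-1}(U)$ descend to an snc family on $\overline\cZ$ whose union is the complement of $U$. Put
\[
\cZ=\overline\cZ\times_{\overline Y}Y_1,\qquad X_1=X\times_{\overline Y}Y_1,\qquad Y'=\overline Y{}'\times_{\overline Y}Y_1.
\]
Since $Y_1\to\overline Y$ is locally an open immersion, $\cZ\to Y$ is a resolution with finite diagonal, and its coarse space is the normal scheme $Y'$. The divisor $K_{\cZ/(Y,\Delta)}$ vanishes over $U$, so its components form an snc family.

We claim that $K_{\cZ/(Y,\Delta)}$ can be taken effective. This may be checked on the flat cover $X_1$. In the first case $X_1\to\cZ$ is \'etale, so the pullback is $K_{X_1/(Y,\Delta)}$, which is effective by Proposition~\ref{prop:mixed}. In the second case, Proposition~\ref{prop:groupoid}(c) shows that the pullback is the sum of a fixed $\Q$-divisor and $(p-1)\sum N_i$ times the pullback of $B$. The support of the latter is the whole complement of the preimage of $U$. So the pullback is effective once the $N_i$ are large.

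Proposition~\ref{prop:lower} now gives a crepant resolution with affine diagonal and moduli space $Y'$. If $Y$ is projective, then so is $Y'=\overline Y{}'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In characteristic $p$, condition (3) of Theorem~\ref{thm:main} is vacuous, which gives (a). For (b), replace $Y$ by its normalization, choose a nonzero rational section $\theta$ of $\omega_Y$, and take $\Delta=-\Div_Y(\theta)$. On a crepant resolution $\cX$ of this pair we have $\Div_\cX(\theta)=0$. For (c), the divisors over $Y$ of residue characteristic $0$ are exactly the divisors over $Y_\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
If the stated resolutions exist, then $(Y,\Delta)$ is log-terminal by Proposition~\ref{prop:necessity}(b). Conversely, suppose that $(Y,\Delta)$ is log-terminal of dimension $n\geq1$, and let $E_1,\dots,E_m$ be divisors over $Y$.

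Apply Lemma~\ref{lem:chow} to a model on which the $E_j$ appear. This gives $Y\leftarrow Y_1\to\overline Y$ with each $E_j$ a divisor on $Y_1$. Let $\xi_j\in\overline Y$ be the image of the generic point of $E_j$. As $k$ is perfect, each residue field $k(\xi_j)$ has a separating transcendence basis over $k$. By the Chinese remainder theorem, there are $t_1,\dots,t_{n-1}\in K(Y)$ that are regular at every $\xi_j$ and restrict to such a basis of every $k(\xi_j)$. They define a rational map to $P=\bP^{n-1}_k$. Replace $\overline Y$ by the normalization of its graph, and $Y_1$ by the base change. This changes nothing near the $\xi_j$.

Each $\xi_j$ is now a closed point of the generic fiber of $\overline Y\to P$. This fiber is a regular curve, and $k(\xi_j)$ is separable over $K(P)$, so $\overline Y\to P$ is smooth at $\xi_j$. Let $Z_j$ be the closure of $\xi_j$, and put $Z=\bigcup Z_j$. Choose a dense open $V\subset\overline Y$, smooth over $P$ and containing all the $\xi_j$, such that the preimage of $V\setminus Z$ in $Y_1$ misses the support of $K_{Y_1/(Y,\Delta)}$.

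Lemma~\ref{lem:fibration} with $\widetilde V=V$ gives a controlled alteration $f\colon X\to\overline Y$ over $U=V\times_PW$ that is adapted to $Z$. The set $U$ contains every $\xi_j$. The scheme $f^{-1}(U)$ is open in $V\times_PW'$, and $Z_j$ is generically \'etale over $P$. So the scheme-theoretic preimage of $Z_j$ in $f^{-1}(U)$ is generically reduced. Being a divisor on a regular scheme, it is reduced.

Form $\overline\cZ$ by Remark~\ref{rem:r0} if $r=0$, and by Proposition~\ref{prop:groupoid} if $r\geq1$. Put $\cZ=\overline\cZ\times_{\overline Y}Y_1$. By the previous paragraph, Proposition~\ref{prop:groupoid}(b) applies to every $G$-orbit of components of $X\setminus f^{-1}(U\setminus Z)$. Hence the complement in $\cZ$ of the preimage of $U\setminus Z$ is the union of an snc family of prime divisors. It contains the support of $K_{\cZ/(Y,\Delta)}$.

We check that the coefficients of $K_{\cZ/(Y,\Delta)}$ exceed $-1$. The map $\cZ\to Y_1$ is an isomorphism over $U$, so a component that meets the preimage of $U$ has coefficient $\ld(E)-1$ for a divisor $E$ on $Y_1$. For the other components, use \eqref{eq:hurwitz} if $r=0$, and take the $N_i$ large if $r\geq1$.

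Proposition~\ref{prop:lower} gives a crepant resolution $\cX\to\cZ'\to Y$ with a representable section $\cZ'\to\cX$. Since $\xi_j\in U$, the base change of $\cZ'\to Y_1$ to $\Spec\cO_{E_j}$ is a root stack of $\Spec\cO_{E_j}$ along its closed point. Composing its map to $\cZ'$ with the section shows that $\cX$ is tame along $E_j$.
\end{proof}

\end{document}
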